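\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\arsinh}{\mathop{\rm arsinh}\nolimits}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rp}{\mathrm{p}}
\newcommand{\ra}{\mathrm{a}}
\newcommand{\rv}{\mathrm{v}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Absence of color screening in gapped quark matter\\
to all orders in the gluon field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the response of cold quark matter with a color-singlet gap to gluon
fields of arbitrary strength and shape. For two-color QCD with a diquark gap
$\Delta$ at quark chemical potential $\mu$, and for isospin QCD with a pion
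gap, we prove that the medium part of the logarithm of the quark determinant
is bounded in magnitude by
$(\mu^2/6\pi^2\Delta^2+18\mu/\Delta)\int\tr(\vec E^2+\vec B^2)$.
The absence of electric and magnetic screening masses, known from the one-loop
polarization function, is the weak-field, long-wavelength limit of this
inequality. At large $\mu/\Delta$ the coefficient is within a factor of three
of the best possible one. Bounds of the same form hold for classes of
nonuniform and momentum-dependent gaps. For massless quarks we obtain the
infrared limit of the induced action in closed form for all $\mu/\Delta$.
In contrast to the normal phase, the effect of the medium on an instanton
saturates as its size grows.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

How a quark Fermi sea acts on soft gluons depends on the condensate at its
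surface. Normal quark matter generates an electric screening mass, and a
colored condensate (a Higgs phase) generates a magnetic mass as well. Kojo and
Baym \cite{KB} showed that neither mass appears in the one-loop polarization
function of a ``singlet phase,'' in which a colorless condensate gaps the
quarks. Their example was the diquark condensate of two-color QCD. They
suggested that the infrared gluon dynamics of the vacuum survives in such a
medium.

The fields responsible for that dynamics are not weak, however. For an
instanton, quark loops with any number of gluon legs enter at the same order in
the coupling, and the two-point function does not control their sum. Here we
treat the complete action $W[A]$ induced by the medium, defined as minus the
logarithm of the quark determinant with its vacuum value subtracted. We compare
it with
\begin{equation}
\cE=\int_x\tr\vec E^2,\qquad \cB=\int_x\tr\vec B^2,\qquad \cF^2=\cE+\cB ,
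\end{equation}
where $\cF^2/g_s^2$ is the Yang-Mills action. A screening mass contributes
$\sim\mu^2\int A^2$ to $W$, whereas $\cF^2\sim k^2\int A^2$ for a weak field
of momentum $k$. Therefore
\begin{equation}
\sup_A\,|W[A]|/\cF^2=\infty\qquad(\text{normal and Higgs phases}).
\end{equation}
Finiteness of this ratio expresses the absence of screening masses in a way
that is gauge invariant and involves no expansion.

Our main result is that, with $\zeta=\mu/\Delta$,
\begin{equation}
|W[A]|\le\frac{\zeta^2}{12\pi^2}\,(2\cE+\cB)+18\,\zeta\,(\cE+\cB)
\qquad(\text{singlet phase}).
\label{main}
\end{equation}
This holds for all $\mu\ge0$, all $\Delta>0$, any quark mass $m$, and every
smooth gauge field whose field strength is bounded and square integrable. The
right side involves neither the maximum of the field strength nor its
gradients. Thus the medium changes the weight of a configuration by no more
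than a fixed, finite shift of $1/g_s^2$ would.

We also determine $W$ for soft fields. Under the dilation
$A_\rho(x)=\rho^{-1}A(x/\rho)$, which preserves $\cE$, $\cB$, and the
topological charge,
\begin{equation}
\lim_{\rho\to\infty}W[A_\rho]=\chi_E\,\cE+\chi_B\,\cB ,
\label{limit}
\end{equation}
where, for $m=0$,
\begin{equation}
\chi_E=\frac{\zeta^2}{18\pi^2}
+\frac1{6\pi^2}\left(1-\frac{\sqrt{1+\zeta^2}}{\zeta}\arsinh\zeta\right),
\qquad
\chi_B=-\frac{\zeta\arsinh\zeta}{6\pi^2\sqrt{1+\zeta^2}} .
\label{chi}
\end{equation}
Consequently, for massless quarks $\sup_A|W|/\cF^2$ lies asymptotically between
$\zeta^2/18\pi^2$ and $\zeta^2/6\pi^2$.

Several earlier studies are close to ours. Rischke \cite{Rischke} found
vanishing one-loop masses for the unbroken SU(2) gluons of the two-flavor color
superconductor. Rischke, Son, and Stephanov \cite{RSS} argued from locality and
gauge invariance for an effective action of the form (\ref{limit}) at scales
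far below $\Delta$, and computed the term $\zeta^2/18\pi^2$ in $\chi_E$; see
Refs.~\cite{SS,CS} for isospin matter. Suenaga and Kojo \cite{SK,KS} added a
gluon mass and thermal quarks to the one-loop analysis. These works rely on the
two-point function or on a derivative expansion. Bounds for arbitrary fields
have been studied at zero density, notably by Fry \cite{Fry}, who bounded the
logarithm of the two-dimensional Abelian determinant by a multiple of
$\int B^2/m^2$. We know of no earlier bound like (\ref{main}) for dense matter.

Two of our tools are borrowed. One is the approximation of a propagator by the
free propagator times a Wilson line \cite{Schwinger}, which underlies
gauge-invariant magnetic perturbation theory \cite{Nenciu}; for a related
rigorous treatment of slowly varying Abelian fields in vacuum see
Ref.~\cite{GLS}. The other is the method of Rumin \cite{Rumin} and Frank
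\cite{Frank} for the Cwikel-Lieb-Rozenblum bound on the number of bound states,
which we use to control quark modes trapped by strong fields.

In Sec.~\ref{sec:model} we introduce the quark operator, and in
Sec.~\ref{sec:action} we derive an exact identity for the induced action.
Section~\ref{sec:bound} proves Eq.~(\ref{main}), and Sec.~\ref{sec:general}
treats more general gaps. In Sec.~\ref{sec:soft} we derive Eqs.~(\ref{limit})
and (\ref{chi}) and apply them to instantons. Section~\ref{sec:summary}
discusses the scope of the results. An estimate of the vacuum propagator is
proved in the Appendix.

We work at zero temperature in Euclidean space, with Hermitian $\gamma$
matrices and $D_\alpha=\partial_\alpha+\rmi A_\alpha$. The field $A_\alpha$ is
Hermitian and traceless, and $F_{\alpha\nu}=-\rmi[D_\alpha,D_\nu]$. For a
matrix we write $|K|^2=\tr K^\dagger K$. For an integral kernel,
$\|K\|_2^2=\int_{x,y}|K(x,y)|^2$ is the squared Hilbert-Schmidt norm, and
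$\|K\|$ is the operator norm. We abbreviate $\int_x=\int d^4x$ and
$\int_q=\int d^4q/(2\pi)^4$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two-color QCD}
\label{sec:model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We take two degenerate flavors with a local pairing term in the channel
$\bar\psi_C\tau_2\sigma_2\gamma_5\psi$, where $\tau_2$ acts on flavor and
$\sigma_2$ on color. The particle and antiparticle gaps are then both equal to
$\Delta$. The field $\sigma_2d_C$ is a color doublet, and in the Nambu-Gor'kov
basis $(u,\sigma_2d_C)$, with a suitable phase, the inverse propagator is
\begin{equation}
\begin{bmatrix}Q&\Delta\gamma_5\\-\Delta\gamma_5&\gamma_5Q^\dagger\gamma_5
\end{bmatrix},\qquad Q=\gamma_\alpha D_\alpha+m-\mu\gamma_0 .
\end{equation}
Multiplying it by constant unitary matrices we obtain
\begin{equation}
L=\begin{bmatrix}\Delta&Q\\-Q^\dagger&\Delta\end{bmatrix}
=\Gamma_\alpha D_\alpha+\rmi m\Gamma_m-\rmi\mu\Sigma+\Delta
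\equiv\Delta+\rmi h ,
\label{L}
\end{equation}
with the Hermitian $8\times8$ matrices
\begin{equation}
\Gamma_\alpha=\begin{bmatrix}0&\gamma_\alpha\\ \gamma_\alpha&0\end{bmatrix},
\qquad
\Gamma_m=\begin{bmatrix}0&-\rmi\\ \rmi&0\end{bmatrix},\qquad
\Sigma=\Gamma_m\gamma_0 .
\end{equation}
Each squares to one, and the five $\Gamma$'s anticommute. The matrix $\Sigma$
anticommutes with $\Gamma_0$ and commutes with $\Gamma_i$ and $\Gamma_m$.

The quark weight is $\det L=\det(Q^\dagger Q+\Delta^2)$. The same determinant
describes isospin matter with a pion gap for any number of colors \cite{SS},
and our estimates do not depend on that number. If $\Delta$ is an external
diquark or pion source, as in simulations \cite{Kogut}, this weight involves no
mean-field approximation.

For smooth $A$, the operator $h$ and its powers are essentially self-adjoint on
smooth functions of compact support \cite{Chernoff}. Hence $G=L^{-1}$ obeys
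\begin{equation}
\|G\|\le1/\Delta
\label{gap}
\end{equation}
in every gauge field, as in the argument of Vafa and Witten \cite{VW}.

We denote the propagator at $A=0$ by $s$. Squaring $h$ in momentum space gives
\begin{equation}
s^\dagger s=ss^\dagger=\frac{P_\rp}{Z_\rp}+\frac{P_\ra}{Z_\ra},\qquad
P_{\rp,\ra}=\frac12\left(1\pm\Sigma\,\frac{\Gamma_iq_i+m\Gamma_m}{E_q}\right),
\end{equation}
where $E_q^2=\vec q^{\,2}+m^2$, $Z_{\rp,\ra}=q_0^2+\epsilon_{\rp,\ra}^2$, and
$\epsilon_{\rp,\ra}^2=(E_q\mp\mu)^2+\Delta^2$. From
$\partial s/\partial q_\alpha=-\rmi s\Gamma_\alpha s$ we find, with
$v=|\vec q\,|/E_q$,
\begin{equation}
\left|\frac{\partial s}{\partial q_0}\right|^2
=\frac4{Z_\rp^2}+\frac4{Z_\ra^2},\qquad
\sum_i\left|\frac{\partial s}{\partial q_i}\right|^2
=\frac{4v^2}{Z_\rp^2}+\frac{4v^2}{Z_\ra^2}+\frac{8(3-v^2)}{Z_\rp Z_\ra}.
\label{ds}
\end{equation}
In coordinate space $s(r)$ is $O(|r|^{-3})$ near the origin and decays
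exponentially.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Induced gluon action}
\label{sec:action}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we define $W$ and express it through products of two factors,
each of which is bounded linearly in $\cF$.

\subsection{Vacuum subtraction}

A momentum cutoff can produce spurious gluon masses \cite{KB}, so we use
gauge-invariant point splitting. Let $U(x,y)$ be the straight Wilson line from
$y$ to $x$, and set
\begin{equation}
\delta(x,y)=G(x,y)-U(x,y)\,s(x-y),\qquad
\varphi(y)=\lim_{x\to y}\tr\,[U(y,x)\,\delta(x,y)] .
\end{equation}
Then $\int_y\varphi$ is the field-dependent part of
$\Tr G=\partial\ln\det L/\partial\Delta$. The medium part of $-\ln\det L$ is
\begin{equation}
W[A]=\int_\Delta^\infty d\Delta'\int_y
\left[\varphi(y;\mu,\Delta')-\varphi(y;0,\Delta')\right].
\label{W}
\end{equation}
The constant of integration is fixed by requiring that $\mu$ have no effect as
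$\Delta\to\infty$, so that the medium and the vacuum share the same coupling
renormalization. We will see that the integrals converge absolutely. The
subtracted term describes two vacuum flavors of mass $(m^2+\Delta^2)^{1/2}$.
Other reference masses are covered in Sec.~\ref{sec:general}.

\subsection{Gauge invariance and the radial gauge}

For each fixed $y$ we choose the gauge in which $U(x,y)=1$ for all $x$. The
potential at $x=y+r$ is then
\begin{equation}
a_\alpha=\int_0^1du\,u\,r_\nu F_{\nu\alpha}(y+ur),
\label{radial}
\end{equation}
with $F$ evaluated in this gauge. Since the condensate is a color singlet, the
gauge transformation leaves the pairing term unchanged. Thus
$L=s^{-1}+\rmi\hat a$, where $\hat a=\Gamma_\alpha a_\alpha$. This step would
fail in a Higgs phase. As a function of its first argument, $\delta=G-s$ obeys
\begin{equation}
L\delta=-\rmi\hat a\,s,\qquad\text{or}\qquad
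\delta=-s*[\,\rmi\hat a\,(s+\delta)\,],
\label{eqdelta}
\end{equation}
where $*$ denotes convolution. The convolution is well defined because $a$
grows at most linearly and, as shown below, $\delta(\cdot,y)$ is square
integrable. Iteration gives $\delta=O(1/|r|)$ at short distance.

The term $\hat a s$ has zero color trace, and $\hat a\delta$ is locally
bounded. The limit defining $\varphi$ therefore exists, and
\begin{equation}
\varphi(y)=-\int_z\tr\,[\,s(y-z)\,\rmi\hat a(z)\,\delta(z,y)\,].
\label{phi}
\end{equation}

Next we estimate $a$. Applying the Schwarz inequality to Eq.~(\ref{radial})
leaves only gauge-invariant traces of $F$. We may then shift $y$ at fixed $r$
and $u$, with the result
\begin{equation}
\int_y\sum_\alpha\tr a_\alpha^2
\le\frac14\int_z\sum_\alpha\tr\,[r_\nu F_{\nu\alpha}(z)]^2
\le\frac{r^2}4\,\cF^2 .
\label{abound}
\end{equation}
Let $f(r)$ be a color-independent matrix with $|f(r)|$ invariant under spatial
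rotations. Since $\tr a_\alpha a_\nu$ is symmetric,
$|\hat af|^2=|f\hat a|^2=|f|^2\sum_\alpha\tr a_\alpha^2$. We average the middle
member of (\ref{abound}) over the directions of $\vec r$ and use Plancherel's
theorem. This shows that the kernels $\hat af$ and $f\hat a$ have
Hilbert-Schmidt norm at most $N(f)$, where
\begin{equation}
N(f)^2=\frac14\int_q\left[\,\cE\left|\frac{\partial f}{\partial q_0}\right|^2
+\frac{\cE+2\cB}3\sum_i\left|\frac{\partial f}{\partial q_i}\right|^2\,\right].
\label{N}
\end{equation}
In particular,
\begin{equation}
N(f)^2\le\frac{\cF^2}2\int_q\,\max_\alpha
\left|\frac{\partial f}{\partial q_\alpha}\right|^2 .
\label{Nsimple}
\end{equation}

\subsection{Comparison with the vacuum}

The integral $N(s)^2$ diverges logarithmically in the ultraviolet. We therefore
compare $L$ with the vacuum operator
\begin{equation}
L_\rv=\Gamma_\alpha D_\alpha+\rmi m\Gamma_m+\Lambda,\qquad Y=L-L_\rv ,
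\end{equation}
where $\Lambda>0$ is a finite mass to be chosen. A subscript v marks the
quantities belonging to $L_\rv$. In the Appendix we prove that, in every gauge
field,
\begin{equation}
\|\delta_\rv\|_2\le\sqrt2\,\cF/\Lambda .
\label{vac}
\end{equation}
The solution of Eq.~(\ref{eqdelta}) is, by direct substitution,
\begin{equation}
\delta=\delta_\rv-G\,[\,\rmi\hat a\,(s-s_\rv)+Y\delta_\rv\,].
\label{deltasol}
\end{equation}
Hence
\begin{equation}
\|\delta\|_2\le\|\delta_\rv\|_2+\|G\|\,(t+\eta),\qquad
t\equiv N(s-s_\rv),\qquad \eta\equiv\|Y\|\,\|\delta_\rv\|_2 .
\label{deltabound}
\end{equation}

From Eq.~(\ref{phi}), $\varphi-\varphi_\rv$ is minus the integrated trace of
$(s-s_\rv)\,\rmi\hat a\,\delta+s_\rv\,\rmi\hat a\,(\delta-\delta_\rv)$.
In the second term we use the equation for $\delta_\rv(y,z)$ in its second
argument, $\delta_\rv L_\rv=-s_\rv\,\rmi\hat a$, and then
\begin{equation}
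L_\rv(\delta-\delta_\rv)=-\rmi\hat a\,(s-s_\rv)-Y\delta .
\end{equation}
Both $\delta-\delta_\rv$ and the right side are square integrable. Thus
$\delta-\delta_\rv$ lies in the domain of $L_\rv$, and the integration by parts
gives no surface term. We arrive at the exact identity
\begin{align}
\varphi(y)-\varphi_\rv(y)=-\int_z\tr\big[\,
&(s-s_\rv)(y-z)\,\rmi\hat a(z)\,\delta(z,y)
+\delta_\rv(y,z)\,\rmi\hat a(z)\,(s-s_\rv)(z-y)\nonumber\\
&+\delta_\rv(y,z)\,Y\delta(z,y)\,\big].
\label{identity}
\end{align}
The Schwarz inequality in $(y,z)$, followed by Eq.~(\ref{deltabound}), gives
\begin{align}
\int_y|\varphi-\varphi_\rv|
&\le(t+\eta)\,\|\delta\|_2+t\,\|\delta_\rv\|_2
\label{master1}\\
&\le\|G\|\,(t+\eta)^2+(2t+\eta)\,\|\delta_\rv\|_2 .
\label{master2}
\end{align}
It remains to estimate $t$, which contains only free propagators.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bound for a constant gap}
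\label{sec:bound}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We choose $\Lambda^2=\mu^2+\Delta^2$, so that
$\|Y\|^2=(\Lambda-\Delta)^2+\mu^2\le2\mu^2$. The ratio $\bar\zeta=\mu/\Lambda$
satisfies
\begin{equation}
\bar\zeta\le\min(1,\zeta),\qquad \bar\zeta^2\le\zeta/2,\qquad
\eta\le2\bar\zeta\,\cF .
\label{zetabar}
\end{equation}
We split the integral in Eq.~(\ref{N}) at
$K\equiv(q_0^2+E_q^2)^{1/2}=2\mu$, writing $N^2=N_>^2+N_<^2$.

\subsection{Hard momenta}

For $K\ge2\mu$ we have $(K-\mu)^2\ge(K^2+\mu^2)/5$. Since
$\|s(q)\|^{-2}\ge(K-\mu)^2+\Delta^2$ and $\|s_\rv(q)\|^{-2}=K^2+\Lambda^2$, it
follows that $\|s(q)\|\le\sqrt5\,\|s_\rv(q)\|$. We insert $s-s_\rv=-sYs_\rv$ in
\begin{equation}
\rmi\,\frac{\partial(s-s_\rv)}{\partial q_\alpha}
=(s-s_\rv)\Gamma_\alpha s+s_\rv\Gamma_\alpha(s-s_\rv)
\end{equation}
and obtain
$|\partial(s-s_\rv)/\partial q_\alpha|^2
\le80(1+\sqrt5)^2\mu^2(q^2+\Lambda^2)^{-3}$. With Eq.~(\ref{Nsimple}) and
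$\int_q(q^2+\Lambda^2)^{-3}=1/32\pi^2\Lambda^2$,
\begin{equation}
N_>(s-s_\rv)^2\le\frac{5(1+\sqrt5)^2}{4\pi^2}\,\bar\zeta^2\cF^2
\le1.33\,\bar\zeta^2\cF^2 .
\label{hard}
\end{equation}

\subsection{Contributions of the Fermi sea}

For $K<2\mu$ we estimate $s_\rv$ and $s$ separately. We have
$|\partial s_\rv/\partial q_\alpha|^2\le8/(q^2+\Lambda^2)^2\le2/q^2\Lambda^2$,
and integration over $|q|<2\mu$ gives
\begin{equation}
N_<(s_\rv)\le\frac{\bar\zeta\,\cF}{2\pi}\le0.16\,\bar\zeta\,\cF .
\end{equation}

For $s$ we use Eq.~(\ref{ds}). The measure is at most
$E_q^2\,dE_q\,dq_0/4\pi^3$, and $Z_\ra$ is $Z_\rp$ with $E_q\to-E_q$. We may
thus include the antiparticles by letting $E_q$ be negative. We then enlarge
the domain to the disk $w\equiv q_0^2+(E_q-\mu)^2\le9\mu^2$. The average of
$E_q^2$ at fixed $w$ is $\mu^2+w/2$, so with $\ell=\ln(1+9\zeta^2)$,
\begin{equation}
\int_{K<2\mu}\left(\frac4{Z_\rp^2}+\frac4{Z_\ra^2}\right)
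\le\frac1{\pi^2}\int_0^{9\mu^2}\!dw\,\frac{\mu^2+w/2}{(w+\Delta^2)^2}
\le\frac{\zeta^2+\ell/2}{\pi^2}.
\end{equation}
In the particle-antiparticle term we first use $E_q^2/Z_\ra\le4/9$, valid for
$0\le E_q\le2\mu$. In the same way we find
\begin{equation}
\int_{K<2\mu}\frac{8(3-v^2)}{Z_\rp Z_\ra}\le\frac{8\ell}{3\pi^2}.
\end{equation}
Equation (\ref{N}) now gives
\begin{equation}
N_<(s)^2\le\frac{\zeta^2}{6\pi^2}(2\cE+\cB)+\frac{19\,\ell}{36\pi^2}\,\cF^2
\le(0.73\,\zeta\,\cF)^2 ,
\end{equation}
where the last step uses $\ell\le9\zeta^2$.

We combine these results in
$t^2\le[N_<(s)+N_<(s_\rv)]^2+N_>(s-s_\rv)^2$. Using also $\ell\le3\zeta$ and
Eq.~(\ref{zetabar}), we obtain
\begin{equation}
t\le1.5\,\zeta\,\cF,\qquad
t^2\le\frac{\zeta^2}{6\pi^2}(2\cE+\cB)+1.1\,\zeta\,\cF^2 .
\label{t}
\end{equation}
Then Eqs.~(\ref{gap}), (\ref{vac}), and (\ref{master2}) yield
\begin{equation}
\Delta\int_y|\varphi(\mu,\Delta)-\varphi(0,\Lambda)|
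\le\frac{\zeta^2}{6\pi^2}(2\cE+\cB)+(1.1+6+2+5\sqrt2)\,\zeta\,\cF^2 .
\label{medium}
\end{equation}
The four numbers come from $t^2$, $2t\eta$, $\eta^2$, and the last term of
Eq.~(\ref{master2}), respectively.

\subsection{Vacuum part}

We still have to compare the vacua with masses $\Delta$ and $\Lambda$. For this
pair, $s-s_\rv=\int_\Delta^\Lambda d\lambda\,s_\lambda^2$, where $s_\lambda$ is
the free propagator with $\mu=0$ and gap $\lambda$. Since
$|\partial s_\lambda^2/\partial q_\alpha|^2\le32(q^2+\lambda^2)^{-3}$,
Eq.~(\ref{Nsimple}) gives $N(s_\lambda^2)\le\cF/\sqrt2\pi\lambda$. Hence
\begin{equation}
t\le\frac{\cF}{\sqrt2\pi}\ln\frac\Lambda\Delta,\qquad
\eta\le\sqrt2\,\cF\left(1-\frac\Delta\Lambda\right)
\le\sqrt2\,\cF\ln\frac\Lambda\Delta .
\end{equation}
By Eq.~(\ref{vac}), both $\|\delta\|_2$ and $\|\delta_\rv\|_2$ are now at most
$\sqrt2\cF/\Delta$. Using Eq.~(\ref{master1}) and
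$\ln(\Lambda/\Delta)\le\zeta/2$, we find
\begin{equation}
\Delta\int_y|\varphi(0,\Delta)-\varphi(0,\Lambda)|
\le\left(1+\frac1\pi\right)\zeta\,\cF^2 .
\label{vacpart}
\end{equation}

\subsection{Summary of the estimates}

The sum of Eqs.~(\ref{medium}) and (\ref{vacpart}) gives
\begin{equation}
\int_y|\varphi(\mu,\Delta)-\varphi(0,\Delta)|
\le\frac{\mu^2}{6\pi^2\Delta^3}(2\cE+\cB)+\frac{18\mu}{\Delta^2}\,\cF^2 .
\label{condensate}
\end{equation}
Integrating over the gap as in Eq.~(\ref{W}) proves Eq.~(\ref{main}).

For weak fields, $W=\frac12\int_kA^a_\alpha\Pi_{\alpha\nu}A^a_\nu+\cdots$,
where $\Pi$ is the medium part of the polarization
function.\footnote{Our normalization is that of Ref.~\cite{KS} without the
factor $g_s^2$. For two massless flavors in the normal phase, the static limit
of $\Pi_E$ is $\mu^2/\pi^2$.} At this order Eq.~(\ref{main}) implies, at all
Euclidean momenta,
\begin{equation}
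|\Pi_{E,M}(k)|\le\left(\frac{\zeta^2}{6\pi^2}+18\,\zeta\right)k^2 .
\end{equation}
The limit $k\to0$ is the vanishing of both masses found in Ref.~\cite{KB}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonuniform and momentum-dependent gaps}
\label{sec:general}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The identity (\ref{identity}) does not need translation invariance. Here we use
it for more general singlet backgrounds, at the price of a larger coefficient.

\subsection{General singlet background}

Consider $L=\Gamma_\alpha D_\alpha+\cM(x)$, where the $\Gamma_\alpha$ are any
Hermitian $n\times n$ matrices with
$\{\Gamma_\alpha,\Gamma_\nu\}=2\delta_{\alpha\nu}$. The matrix $\cM(x)$ is
smooth and independent of color, with $\|\cM(x)\|\le\kappa$. Assume that, for
some $0<\Delta\le\kappa$,
\begin{equation}
\|(L+\lambda)^{-1}\|\le1/\Delta\qquad\text{for all }\lambda\ge0,
\label{hyp}
\end{equation}
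both in the field $A$ and at $A=0$. We define $W$ relative to the vacuum of
mass $\kappa$, by integrating $\int_y(\varphi-\varphi_\rv)$ over $\lambda\ge0$
for the pair $L+\lambda$ and $L_\rv=\Gamma_\alpha D_\alpha+\Lambda$, with
$\Lambda=\kappa+\lambda$. We show that
\begin{equation}
|W[A]|\le C\,(\kappa/\Delta)^9\,\cF^2 ,
\label{general}
\end{equation}
where $C$ denotes constants that depend only on $n$.

We have $\|Y\|\le2\kappa$. Equation (\ref{hyp}) for $\lambda\le2\kappa$, and
$\|G\|\le1/(\lambda-\kappa)$ for $\lambda>2\kappa$, give $\|G\|\le b/\Lambda$
with $b=3\kappa/\Delta$. The same holds for $s$. Following Combes and Thomas
\cite{CT}, we conjugate $s^{-1}$ by $\rme^{\theta\cdot x}$, which adds
$-\Gamma_\alpha\theta_\alpha$ to it. For $|\theta|=\Lambda/2b$ the conjugated
propagator then has norm at most $2b/\Lambda$. We use this in the expansion
\begin{equation}
s-s_\rv=\sum_{j=1}^5(-1)^js_\rv(Ys_\rv)^j+(s_\rv Y)^3\,s\,(Ys_\rv)^3 .
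\end{equation}
The function $\rme^{\Lambda|r|/6}|s_\rv(r)|$ is $O(|r|^{-3})$ at the origin and
decays exponentially. Its $j$-fold convolution is at most $C\Lambda^{2-j}/r^2$
for $2\le j\le6$, and its threefold convolution has $L^2$ norm at most
$C/\Lambda$. Taking $\theta$ along $r=x-y$, we obtain
\begin{equation}
|(s-s_\rv)(x,y)|\le C\kappa\left(r^{-2}+b\Lambda^2\right)\rme^{-\Lambda|r|/2b}.
\end{equation}
By Eq.~(\ref{abound}), we may now use $t=Cb^4\kappa\cF/\Lambda$ in
Eq.~(\ref{master2}). Equation (\ref{vac}) holds with an extra factor
$\sqrt{n/8}$, so that $\eta\le C\kappa\cF/\Lambda$. Therefore
$\int_y|\varphi-\varphi_\rv|\le Cb^9\kappa\cF^2/\Lambda^2$, and the integral
over $\lambda$ gives Eq.~(\ref{general}).

\subsection{Nonuniform condensates}

Condition (\ref{hyp}) holds in every gauge field if
$\cM+\cM^\dagger\ge2\Delta$, because the derivative term is anti-Hermitian.
In Eq.~(\ref{L}) we may therefore let $m$ and $\mu$ be arbitrary smooth bounded
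real functions. We may also take a smooth bounded gap
$\Delta(x)\rme^{\rmi\vartheta(x)}$. Removing its phase by a U(1)$_B$ rotation
adds to $L$ a Hermitian term of norm $|\partial\vartheta|/2$. Thus
Eq.~(\ref{general}) applies whenever
\begin{equation}
\Delta(x)-\tfrac12|\partial\vartheta(x)|\ge\Delta>0 .
\label{landau}
\end{equation}
Applied to constant $\cM$ at $\mu=0$, Eq.~(\ref{general}) also shows that
choosing another nonzero mass in the vacuum subtraction changes $W$ by at most
a constant times $\cF^2$.

\subsection{Momentum-dependent gaps}

A gap concentrated near the Fermi surface is obtained from
\begin{equation}
\tilde L=\rmi h+\frac{\Delta_0M^2}{M^2+h^2},\qquad \Delta_0,\,M>0 .
\end{equation}
At $A=0$ the particle and antiparticle gaps are
$\Delta_0M^2/[M^2+q_0^2+(E_q\mp\mu)^2]$. Since $\tilde L$ is a function of the
covariant operator $h$, its quark-gluon vertices satisfy the Ward-Takahashi
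identities at all momenta.

To apply Eq.~(\ref{general}) we introduce two auxiliary fermions and the local
operator
\begin{equation}
L_{\rm ext}=\begin{bmatrix}\rmi h&c&c\\-c&M+\rmi h&0\\-c&0&M-\rmi h
\end{bmatrix},\qquad c^2=\frac{\Delta_0M}2 .
\end{equation}
Its Schur complement is $\tilde L$, so that
$\det\tilde L=\det L_{\rm ext}/[\det(M+\rmi h)\det(M-\rmi h)]$. We regularize
each determinant on the right as above, with a common $\kappa$. If $h$ is
replaced by a real number and $\lambda\ge0$, the $3\times3$ matrix
$L_{\rm ext}+\lambda$ is invertible, since its Schur complement has positive
real part. Its inverse tends to zero as $|h|+\lambda\to\infty$, and so is
uniformly bounded. By the spectral theorem, condition (\ref{hyp}) holds for
$L_{\rm ext}$ in every gauge field, as it does for $M\pm\rmi h$. Hence
$\tilde L$ too induces an action bounded by a field-independent multiple of
$\cF^2$.

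%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Soft fields and instantons}
\label{sec:soft}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to the constant gap, first proving Eq.~(\ref{limit}) and then
computing its coefficients.

\subsection{Infrared limit}

The field strength of $A_\rho$ is $F_\rho(x)=\rho^{-2}F(x/\rho)$. For large
$\rho$ the operator $X$ of the Appendix has norm at most $1/2$. Equations
(\ref{radial}), (\ref{deltasol}), (\ref{orbital}), and (\ref{column}) can then
be used at fixed $y$. Taking $\Lambda=\Delta$, they bound the squared norm of
each factor in Eq.~(\ref{identity}) by $(\omega*|F_\rho|^2)(y)$. Here
$|F|^2=\tr(\vec E^2+\vec B^2)$, and $\omega$ is a finite positive measure
independent of $\rho$. For the factor $\delta_\rv(y,\cdot)$ we apply these
equations to $L_\rv^\dagger$, which has the same form as $L_\rv$. It follows
that $\delta(\cdot,y)$ has $L^2$ norm $O(\rho^{-2})$, and that
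\begin{equation}
|\varphi(y;\mu,\Delta)-\varphi(y;0,\Delta)|
\le{\rm const}\times(\omega*|F_\rho|^2)(y).
\label{dominate}
\end{equation}

Inserting Eq.~(\ref{eqdelta}) in Eq.~(\ref{phi}), we have
\begin{equation}
\varphi(y)=\int_{z,z'}\tr\,[\,s(y-z)\,\rmi\hat a(z)\,s(z-z')\,
\rmi\hat a(z')\,(s+\delta)(z',y)\,].
\end{equation}
Set $y=\rho y'$. Then $\rho^2a_\alpha$ tends to
$\frac12r_\nu F_{\nu\alpha}(y')$ and is bounded by a constant times $|r|$. The
term containing $\delta$ is thus $O(\rho^{-6})$, and $\rho^4\varphi(\rho y')$
converges to a quadratic form in $F(y')$. By rotational invariance and parity,
this form is a combination of $\tr\vec E^2$ and $\tr\vec B^2$.

After the same rescaling, the right side of Eq.~(\ref{dominate}) converges in
$L^1$, so the limit commutes with the $y$ integral. By Eq.~(\ref{condensate})
it also commutes with the $\Delta'$ integral. This proves Eq.~(\ref{limit}). It
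also shows that $\chi_E$ and $\chi_B$ can be computed at second order in a
weak, slowly varying Abelian field. We do so for $m=0$, writing
$q=|\vec q\,|$ and again $\Lambda^2=\mu^2+\Delta^2$.

\subsection{Electric sector}

Before vacuum subtraction, the static one-loop polarization is \cite{KB,KS}
\begin{equation}
\sum_{\sigma,\sigma'=\pm}\int\!\frac{d^3q}{(2\pi)^3}\,
\frac{1+\sigma\sigma'\,\hat q_+\!\cdot\hat q_-}{2(\epsilon+\epsilon')}
\left(1-\frac{\xi\xi'+\Delta^2}{\epsilon\epsilon'}\right).
\end{equation}
Here $\hat q_\pm$ are the directions of $\vec q_\pm=\vec q\pm\vec k/2$,
$\xi=\sigma q_+-\mu$, $\xi'=\sigma'q_--\mu$, and $\epsilon^2=\xi^2+\Delta^2$,
with $\epsilon'$ defined likewise. The coefficient of $\vec k^2$ gives
\begin{equation}
\chi_E=\frac1{6\pi^2}\int_0^\infty\!dq\left[
\frac{q^2\Delta^2}4\left(\frac1{\epsilon_\rp^5}+\frac1{\epsilon_\ra^5}\right)
+\frac{\epsilon_\rp\epsilon_\ra+q^2-\Lambda^2}
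{\epsilon_\rp\epsilon_\ra(\epsilon_\rp+\epsilon_\ra)}
-(\mu\to0)\right].
\end{equation}
The first term, extended to the whole $q$ axis, integrates to $\zeta^2/3+1/6$.
In the second we substitute $\tau=2q/(\epsilon_\rp+\epsilon_\ra)$, for which
$\epsilon_{\rp,\ra}=q/\tau\mp\mu\tau$ and
$q^2=\tau^2(\Lambda^2-\mu^2\tau^2)/(1-\tau^2)$. It becomes
\begin{equation}
\int_0 d\tau\left[\frac1{1-\tau^2}-\frac{\Lambda^2}{\Lambda^2-\mu^2\tau^2}\right].
\end{equation}
At large $q$ we have $1-\tau^2\simeq\Delta^2/q^2$ for any $\mu$, so the
divergent part cancels in the subtraction. The remainder is
$1-(\Lambda/\mu)\arsinh\zeta$, which gives $\chi_E$ in Eq.~(\ref{chi}).

\subsection{Magnetic sector}

In a static magnetic field the quark energy is $-\sum f(E^2)$, where the sum
runs over the positive Dirac levels $E$ and
$f(E^2)=\epsilon_\rp+\epsilon_\ra$. For a color component in a constant field
$B$, the energy density is
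\begin{equation}
-\frac B{2\pi}\int\frac{dq_z}{2\pi}\sum_{n\ge0}(2-\delta_{n0})\,f(q_z^2+2nB).
\end{equation}
For $\Delta>0$ the function $f$ is smooth, and by the Euler-Maclaurin formula
the term of second order in $B$ is $(B^2/6\pi)\int dq_z\,f'(q_z^2)/2\pi$. Thus
\begin{equation}
\chi_B=\frac1{12\pi^2}\int_0^\infty\frac{dq}q
\left[\frac{q-\mu}{\epsilon_\rp}+\frac{q+\mu}{\epsilon_\ra}-(\mu\to0)\right]
=-\frac\mu{12\pi^2}\,{\rm P}\!\!\int_{-\infty}^\infty\frac{dq}{q\,\epsilon_\rp}.
\end{equation}
The principal value equals $(2/\Lambda)\arsinh\zeta$, which completes the
derivation of Eq.~(\ref{chi}).

\subsection{Instantons}

In normal quark matter a large instanton of size $\rho$ is suppressed by the
factor $\exp(-N_{\rm f}\mu^2\rho^2)$ \cite{Instantons}. In the singlet phase no
such factor can occur. An instanton configuration of charge $Q_{\rm top}$ has
$\cE=\cB=4\pi^2|Q_{\rm top}|$, and Eq.~(\ref{main}) gives
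\begin{equation}
|W|\le(\zeta^2+144\pi^2\zeta)\,|Q_{\rm top}|
\end{equation}
for all sizes, positions, and color orientations. For one large instanton and
$m=0$, Eq.~(\ref{limit}) gives the exact value
\begin{equation}
\lim_{\rho\to\infty}W=\frac{2\zeta^2}9+\frac23
-\frac{2(1+2\zeta^2)}{3\zeta\sqrt{1+\zeta^2}}\arsinh\zeta .
\label{instanton}
\end{equation}
The first term is the one implied by the action of Ref.~\cite{RSS}. It equals
the normal-phase exponent with $\rho$ replaced by $1/3\Delta$. At moderate
density the other terms are equally important. For $\mu=500$ MeV and
$\Delta=200$ MeV the first term is $1.39$, while the sum is $-0.15$. A large
instanton then has nearly the same quark weight as in a vacuum with quark mass
$\Delta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and discussions}
\label{sec:summary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have shown that the action induced by a Fermi sea with a color-singlet gap
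is bounded by a multiple of the Yang-Mills action. The protection of gluons
from screening masses therefore holds for the sum of quark loops with any
number of gluon legs, including strong and topologically nontrivial fields. The
proof uses two properties of the medium. The condensate is unchanged by the
passage to the radial gauge, which is false in a Higgs phase. No gauge field
can close the quark gap, whereas the normal phase has no gap at all.

The result concerns the quark weight of each gluon configuration. It does not
determine the gluon propagator after the functional integral over $A$, nor the
mass scale generated by gluon self-interactions. We have taken the gap as
given, and condensate configurations that violate Eq.~(\ref{landau}), such as
vortices, are not covered. For the inhomogeneous chiral condensates proposed in
Ref.~\cite{KB} as three-color singlet phases, condition (\ref{hyp}) is an
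additional assumption. The constant 18 in Eq.~(\ref{main}) is not optimized,
and the linear term dominates until $\mu/\Delta\sim10^3$. At lower densities
Eq.~(\ref{main}) establishes that $W/\cF^2$ is bounded, while Eq.~(\ref{chi})
gives its actual size for soft fields.

Two-color lattice simulations at temperatures near 40 MeV find screening masses
that hardly depend on $\mu$ \cite{Boz,Iida26}. One group also finds a
topological susceptibility that stays constant in the dense phase
\cite{Topology}. These observations do not follow from our inequality alone,
but they agree with the absence of an induced mass term and with the saturation
in Eq.~(\ref{instanton}).

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Derivation of the vacuum estimate}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we prove Eq.~(\ref{vac}). Let $M^2=m^2+\Lambda^2$ and
$R=(-D^2+M^2)^{-1}$, and let $R_0$ be the kernel of $R$ at $A=0$. We use Kato's
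inequality \cite{HSU}, which states that the kernel of $\rme^{\tau D^2}$ is
bounded, in the operator norm on color space, by the free heat kernel
$(4\pi\tau)^{-2}\rme^{-r^2/4\tau}$. In particular $\|R(x,y)\|\le R_0(x-y)$.
We have
\begin{equation}
L_\rv L_\rv^\dagger=L_\rv^\dagger L_\rv=R^{-1}+V,\qquad
V=-\rmi\sum_{\alpha<\nu}\Gamma_\alpha\Gamma_\nu F_{\alpha\nu},\qquad
\int_x|V|^2=8\cF^2 .
\end{equation}
Therefore $G_\rv=L_\rv^\dagger R-G_\rv VR$, and
\begin{equation}
\delta_\rv=\delta_1-G_\rv VR,\qquad \delta_1=L_\rv^\dagger R-Us_\rv .
\end{equation}

To estimate $\delta_1$, fix $y$, go to the radial gauge, and set
$\Xi=R(\cdot,y)-R_0$. Since $R_0$ depends only on $|r|$, we have
$a_\alpha\partial_\alpha R_0=0$, and hence
$(-D^2+M^2)\,\Xi=D_\alpha(\rmi a_\alpha R_0)$. Pairing this equation with $\Xi$
gives
\begin{equation}
I\equiv\int_x\left(|D_\alpha\Xi|^2+M^2|\Xi|^2\right)
=-\int_x\tr\,(D_\alpha\Xi)^\dagger\,\rmi a_\alpha R_0 ,
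\end{equation}
where $\alpha$ is summed and the traces are over color. Moreover,
$\delta_1=(\Lambda-\rmi m\Gamma_m)\,\Xi
-\Gamma_\alpha(D_\alpha\Xi+\rmi a_\alpha R_0)$. The matrices $1$, $\Gamma_m$,
and $\Gamma_\alpha$ are orthogonal under the trace, so
\begin{equation}
\int_x|\delta_1|^2=8\int_x|a_\alpha R_0|^2-8I\le8\int_x|a_\alpha R_0|^2 .
\label{orbital}
\end{equation}
The four-dimensional angular average of the middle member of
Eq.~(\ref{abound}) is $r^2\cF^2/8$. Thus
\begin{equation}
\|\delta_1\|_2^2\le\cF^2\int_r r^2R_0^2=\frac{\cF^2}{12\pi^2M^2}.
\label{A1}
\end{equation}

For the spin term we introduce $X=R^{1/2}VR^{1/2}$. The inequality
$R^{-1}+V\ge M^2$ reads
\begin{equation}
1+X\ge M^2R .
\label{positivity}
\end{equation}
Together with $X\ge-\|V\|R$, it shows that $1+X$ is positive and has a bounded
inverse. Since $G_\rv^\dagger G_\rv=R^{1/2}(1+X)^{-1}R^{1/2}$,
\begin{equation}
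\|G_\rv VR\|_2^2=\Tr\left[R^{1/2}\,\frac{X^2}{1+X}\,R^{1/2}\right].
\label{spin}
\end{equation}
By Kato's inequality, the part of the spectrum with $X\ge-1/2$ contributes at
most
\begin{equation}
2\Tr(RVRVR)\le2\int_x|V|^2\int_q\frac1{(q^2+M^2)^3}=\frac{\cF^2}{2\pi^2M^2}.
\label{A2}
\end{equation}
If $\|X\|\le1/2$ there is no other contribution, and the same steps at fixed
$y$ give
\begin{equation}
\int_x|(G_\rv VR)(x,y)|^2\le2\int_z|V(z)|^2R_0(z-y)\,(R_0*R_0)(z-y).
\label{column}
\end{equation}

The part with $X<-1/2$ accounts for modes bound by strong fields, such as
instanton zero modes. We treat it by the argument of Refs.~\cite{Rumin,Frank}.
Take $J$ orthonormal vectors $\psi_j$ in this spectral subspace, and set
\begin{equation}
u_j=R^{1/2}\psi_j,\qquad \varrho(x)=\sum_ju_j(x)u_j(x)^\dagger,\qquad
S=-\sum_j\langle\psi_j,X\psi_j\rangle\ge J/2 .
\end{equation}
For $\varepsilon>0$ write $u_j=u_j^<+u_j^>$, according to whether
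$R^{-1}\le\varepsilon$ or $R^{-1}>\varepsilon$. Bessel's inequality, the bound
$\lambda^{-1}\theta(\varepsilon-\lambda)
\le\rme\int_{1/\varepsilon}^\infty d\tau\,\rme^{-\tau\lambda}$, and Kato's
inequality give
\begin{equation}
\sum_ju_j^<(x)\,u_j^<(x)^\dagger
\le\left[R\,\theta(\varepsilon-R^{-1})\right](x,x)\le b_0\,\varepsilon,
\qquad b_0=\frac\rme{16\pi^2}.
\end{equation}
If $\hat v$ is a unit eigenvector of $\varrho(x)$ with eigenvalue $p$, the
triangle inequality implies
$\sum_j|\hat v^\dagger u_j^>(x)|^2\ge(\sqrt p-\sqrt{b_0\varepsilon})_+^2$.
The integral of the right side over $\varepsilon$ is $p^2/6b_0$. Summing over
the eigenvectors, we find
\begin{equation}
J=\sum_j\langle u_j,R^{-1}u_j\rangle
=\int_0^\infty\!d\varepsilon\sum_j\int_x|u_j^>|^2
\ge\frac1{6b_0}\int_x\tr\varrho^2 .
\end{equation}
Since $S=-\int_x\tr V\varrho$, the Schwarz inequality gives
$S^2\le48b_0J\cF^2\le96b_0S\cF^2$, that is,
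\begin{equation}
J/2\le S\le\frac{6\rme}{\pi^2}\,\cF^2 .
\label{A3}
\end{equation}
The subspace is therefore finite dimensional, and we may take the $\psi_j$ to
be a basis of eigenvectors of $X$, with eigenvalues $x_j\in(-1,-1/2)$. By
Eq.~(\ref{positivity}), $\langle\psi_j,R\psi_j\rangle\le(1+x_j)/M^2$. These
modes thus contribute at most $\sum_jx_j^2/M^2\le S/M^2$ to Eq.~(\ref{spin}).

Combining Eqs.~(\ref{A1}), (\ref{A2}), and (\ref{A3}), we obtain
\begin{equation}
\|\delta_\rv\|_2\le\left(\frac1{\sqrt{12}}+\sqrt{\frac12+6\rme}\,\right)
\frac{\cF}{\pi M}\le1.40\,\frac{\cF}M ,
\end{equation}
which implies Eq.~(\ref{vac}). For $n\times n$ matrices $\Gamma_\alpha$, the
bound on each squared norm is multiplied by $n/8$.

\end{document}
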